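\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathbb O}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}

\title{Platonic eigenvalues of integrable homogeneous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Morales--Ramis table lists the Hessian eigenvalues that an integrable homogeneous potential of degree $k$ may have at a Darboux point. It contains fourteen sporadic rows, which come from the tetrahedral, octahedral and icosahedral groups. We determine which of these rows are attained. With two degrees of freedom exactly three of them are: the tetrahedral rows for $k=\pm3$ and the octahedral row for $k=-3$. In particular, icosahedral eigenvalues never occur in the plane. The potential is only assumed to be holomorphic near one Darboux point, so it may be algebraic or transcendental. The obstruction comes from comparing the first nonlinear term of the holonomy with the \emph{ground forms} of the polyhedral groups. The two rows with $k=-3$ are realised by potentials with a first integral of degree six in the momenta.

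\bigskip
\noindent\textbf{AMS Subject Classification Numbers}\\
37J30: Obstructions to integrability for Hamiltonian systems;\\
37J35: Completely integrable Hamiltonian systems;\\
34M35: Singularities and monodromy of differential equations in the complex domain;\\
13A50: Actions of groups on commutative rings; invariant theory.
\end{abstract}

\section{Introduction}\label{sec:intro}

A homogeneous potential of degree $k\in\Z$ is a holomorphic function $V$ on an open cone in $\C^n$ with $V(cq)=c^kV(q)$ for all $c\in\C^*$. It defines the Hamiltonian
\begin{equation}\label{eq:H}
H=\tfrac12(p_1^2+\dots+p_n^2)+V(q).
\end{equation}
A \emph{Darboux point} is a vector $d\neq0$ with $V'(d)=d$, and the line $\C d$ carries solutions of the equations of motion. Building on work of Ziglin \cite{Zi} and Yoshida \cite{Yo}, Morales-Ruiz and Ramis \cite{MR} proved that if \eqref{eq:H} is meromorphically integrable, then the eigenvalues of the Hessian $V''(d)$ belong to an explicit table. For $|k|\geq3$ this table has two rows that exist for every $k$. For $k=\pm3,\pm4,\pm5$ it has in addition fourteen \emph{sporadic} rows, in which the linearised equation has the projective monodromy of a Platonic solid. Every row contains infinitely many eigenvalues.

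The table gives necessary conditions only, and it is natural to ask which parts of it are attained. Maciejewski and Przybylska \cite{MP05,MP09} showed that only finitely many eigenvalues are relevant for a generic polynomial potential of given degree in the plane. Their argument uses a relation between all Darboux points, so it does not apply to a potential known only near one of them. Local obstructions come from the higher variational equations of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. With these Combot treated the eigenvalue $1$ for $k\neq0,\pm2$ \cite{Co13} and the three smallest eigenvalues for $k=-1$ \cite{Co16}. For $k=-1$ he conjectured that no others occur, and Combot and Koutschan \cite{CK} give heuristic reasons why large eigenvalues should be absent. For $|k|\geq3$, Duval and Maciejewski \cite{DM} analysed the second variational equation. The common difficulty is that the higher variational equations become more complicated as the eigenvalue grows. We know of no earlier result that removes a whole row of the table for $|k|\geq3$.

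The aim of this paper is to decide, for each sporadic row, whether it is attained. The method rests on two observations. First, if the system is integrable, then the leading nonlinear term of the holonomy is a relative invariant of a polyhedral group, so it vanishes below the degree of the ground form. Second, this vanishing produces a binary form with rational coefficients, and such a form can be excluded by counting poles. The count depends on the eigenvalue only through a denominator, so it deals with all eigenvalues of a row at once.

Our results are the following.
\begin{enumerate}
\item With two degrees of freedom, eleven of the fourteen sporadic rows are empty, including all eight icosahedral rows (Theorem \ref{thm:main}).
\item The other three rows are attained. One contains a known H\'enon--Heiles system. For the other two we construct integrable potentials of degree $-3$ (Theorem \ref{thm:exist}), which we have not found in the literature. The octahedral one has an additional integral of degree six in the momenta and none of lower degree (Proposition \ref{prop:six}).
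\end{enumerate}
These statements are special to the plane. With three degrees of freedom every sporadic eigenvalue occurs (Proposition \ref{prop:three}); for $k=3$ this phenomenon goes back to Przybylska \cite{Pr}.

The paper is organised as follows. Section \ref{sec:setup} describes the table and brings the equations of motion into a convenient form. Section \ref{sec:hol} studies the invariants of the holonomy group. Section \ref{sec:empty} states the main theorem and excludes eleven rows, and Section \ref{sec:exist} realises the other three. Section \ref{sec:three} treats three degrees of freedom, and Section \ref{sec:concl} lists what remains open. One determinant computation is given in Appendix \ref{app}.

\section{Homogeneous potentials near a Darboux point}\label{sec:setup}

Throughout, $|k|\geq3$ and $\nu=1/k$. Except in Section \ref{sec:three} we take $n=2$. The Hessian $V''(d)$ then has the eigenvalue $k-1$, with eigenvector $d$, and one further eigenvalue $\lambda$. For $e\neq0$ the flow preserves the connected curve
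\[
\Gamma=\{(q,p)=(\varphi d,\psi d)\;:\;\tfrac12\psi^2+\nu\varphi^k=e,\ \varphi\neq0\}.
\]

\begin{Definition}\label{def:int}
The potential $V$ is \textbf{integrable at $d$} if, for some $e\neq0$, there is a first integral which is meromorphic on a connected neighbourhood of $\Gamma$ and functionally independent of $H$.
\end{Definition}

This is weaker than integrability on the whole phase space. It covers multivalued potentials, by choosing a branch on a narrow cone around $\C d$.

\subsection{The sporadic rows}

Write
\begin{equation}\label{eq:Delta}
\lambda=\frac k2\,\Delta^2-\frac{(k-2)^2}{8k},\qquad\text{that is,}\qquad \Delta^2=\left(\nu-\tfrac12\right)^2+2\nu\lambda .
\end{equation}
A sporadic row consists of the eigenvalues \eqref{eq:Delta} with $\Delta\in\Delta_0+\Z$, where $(k,\Delta_0)$ is one of the fourteen pairs in Table \ref{tab:rows}. These are items 4--9 of the table as printed in \cite[Theorem 4.1]{MP09}. The symbols $\TT$, $\OO$, $\YY$ denote the tetrahedral, octahedral and icosahedral subgroups of $\mathrm{PGL}_2(\C)$.

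\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|cccccc|}
\hline
$\Delta_0$ & $k=3$ & $k=-3$ & $k=4$ & $k=-4$ & $k=5$ & $k=-5$\\
\hline\hline
$1/3$ & $\boxed{\TT}$ & $\boxed{\TT}$ & $\OO$ & $\OO$ & $\YY$ & $\YY$\\
$1/4$ & $\OO$ & $\boxed{\OO}$ & & & & \\
$1/5$ & $\YY$ & $\YY$ & & & & \\
$2/5$ & $\YY$ & $\YY$ & & & $\YY$ & $\YY$\\
\hline
\end{tabular}
\caption{The sporadic rows and their groups. The three rows attained in the plane are boxed.}
\label{tab:rows}
\end{table}

From now on $\lambda$ lies in a sporadic row. Then $\lambda\neq k-1$, since that value corresponds to $\Delta=\pm(\frac32-\nu)$. It follows that $d\cdot d\neq0$. Indeed, if $d\cdot d=0$, then the symmetric operator $V''(d)$ acts by $k-1$ both on $\C d=d^\perp$ and on $\C^2/d^\perp$.

\subsection{The radial momentum as time}

We rotate $d$ to the first axis and use polar coordinates $(r,\theta)$, with $r\in\C^*$ and $\theta$ small, and conjugate momenta $(\sigma,L)$. Multiplying $V$ by a constant and rescaling $(q,p)$ do not affect integrability. So we may assume that
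\[
2H=\sigma^2+\frac{L^2}{r^2}+r^kU(\theta),\qquad U(0)=1,\quad U'(0)=0,\quad \lambda=1+\nu U''(0),
\]
and that $\Gamma=\{\theta=L=0,\ \sigma^2+r^k=1,\ r\neq0\}$ lies in the level $2H=1$. Put
\[
z=1-\sigma^2 .
\]
Then $\Gamma$ is the unramified cover $r=z^\nu$ of the $\sigma$-plane punctured at $\pm1$. We use $\sigma$ as the independent variable, as is done for $k=-1$ in \cite{Co16}.

Near $\Gamma$ the equation $2H=1$ can be solved for $r=K(\sigma,\theta,L)$, and the orbits on this level satisfy
\[
\frac{d\theta}{d\sigma}=\frac{\partial K}{\partial L},\qquad \frac{dL}{d\sigma}=-\frac{\partial K}{\partial\theta}.
\]
Write $K=(z/U)^\nu R(\varepsilon)$ with $\varepsilon=L^2z^{-1-2\nu}U^{2\nu}$. The function $R$ is determined by $R^k+\varepsilon R^{-2}=1$ and $R(0)=1$. Hence $R=1+\sum_{m\geq1}c_m\varepsilon^m$ with
\begin{equation}\label{eq:c}
c_1=-\nu,\qquad c_2=-\tfrac12\nu(1+3\nu).
\end{equation}
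The coefficient $c_2$ vanishes only for $k=-3$. In that case $R^3=1+\varepsilon R$, which gives $c_3=-1/81$.

Next we make the canonical change of variables
\[
\xi=\int_0^\theta U^{-\nu/2}\,d\theta,\qquad P=LU^{\nu/2},
\]
and we set $\eta=-2\nu z^{-\nu}P$. We also write
\[
W(\xi)=U^{-\nu}=1+\tfrac12(1-\lambda)\xi^2+w_3\xi^3+w_4\xi^4+\cdots .
\]
In these variables $K=z^\nu\cK$, where
\begin{equation}\label{eq:K}
\cK=W(\xi)+\sum_{m\geq1}c_m(4\nu^2z)^{-m}\,W(\xi)^{1-m}\eta^{2m}.
\end{equation}
The equations of motion become
\begin{equation}\label{eq:flow}
\frac{d\xi}{d\sigma}=-2\nu\,\frac{\partial\cK}{\partial\eta},\qquad
\frac{d\eta}{d\sigma}=2\nu\,\frac{\partial\cK}{\partial\xi}+\frac{2\nu\sigma}{z}\,\eta .
\end{equation}
They are single-valued in $\sigma$ and invariant under $(\sigma,\eta)\mapsto(-\sigma,-\eta)$.

Let $\cK_j$ be the part of $\cK$ of degree $j$ in $(\xi,\eta)$. The term $m=1$ in \eqref{eq:K} does not involve $W$. Therefore
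\begin{equation}\label{eq:K34}
\cK_3=w_3\xi^3,\qquad \cK_4=w_4\xi^4+c_2(4\nu^2z)^{-2}\eta^4,
\end{equation}
and, when $k=-3$,
\begin{equation}\label{eq:K56}
\cK_5=w_5\xi^5,\qquad \cK_6=w_6\xi^6+c_3(4\nu^2z)^{-3}\eta^6 .
\end{equation}

\subsection{The polyhedral group}

With $\kappa=2\nu(\lambda-1)$, the linear part of \eqref{eq:flow} is
\begin{equation}\label{eq:lin}
\frac{d\xi}{d\sigma}=\frac\eta z,\qquad \frac{d\eta}{d\sigma}=-\kappa\xi+\frac{2\nu\sigma}{z}\,\eta .
\end{equation}
It is equivalent to Gegenbauer's equation $z\xi''-2(1+\nu)\sigma\xi'+\kappa\xi=0$. The exponents at $\sigma=\pm1$ are $0$ and $-\nu$. At infinity the solutions grow like $\sigma^{n_\pm}$, where
\begin{equation}\label{eq:npm}
n_\pm=-\nu-\tfrac12\pm\Delta\quad\text{are the roots of}\quad n^2+(1+2\nu)n=\kappa .
\end{equation}
In the variable $\sigma^2$ the equation is hypergeometric, with exponent differences $\frac12$, $\nu$, $\Delta$. Let $G\subset\mathrm{GL}_2(\C)$ be its monodromy group. By Schwarz's list \cite{Sc}, the image of $G$ in $\mathrm{PGL}_2(\C)$ is the group shown in Table \ref{tab:rows}. The determinants of the generators are roots of unity, so $G$ is finite.

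\section{Invariants of the holonomy group}\label{sec:hol}

Consider the transversal $\sigma=0$, with coordinates $x=(\xi,\eta)$. Let $\gamma$ be the holonomy of \eqref{eq:flow} along a loop around $\sigma=1$, and let $\iota(\xi,\eta)=(\xi,-\eta)$. Then $\iota\gamma\iota$ is the holonomy along the opposite loop, around $\sigma=-1$.

\begin{Definition}
The \textbf{holonomy group} $\cG$ is the group of germs of biholomorphisms of $(\C^2,0)$ generated by $\gamma$ and $\iota$.
\end{Definition}

The linear parts of the elements of $\cG$ form the group $G$. The next two lemmas are a nonlinear version of Ziglin's argument \cite{Zi}, in the spirit of \cite{MRS}.

\begin{Lemma}\label{lem:germ}
If $V$ is integrable at $d$, then $\cG$ has a non-constant meromorphic invariant.
\end{Lemma}

\begin{proof}
Divide the additional integral by a suitable power of $2H-1$, so that it restricts to a non-zero meromorphic function on the level $2H=1$ near $\Gamma$. If this restriction is constant, subtract the constant and repeat. The process stops, because the integral is not a function of $H$.

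The resulting function is constant along orbits. It therefore defines a non-constant germ $F$ on the transversal, invariant under the holonomy of all loops in $\Gamma$. These holonomies form a subgroup of finite index in $\cG$, so $F$ has only finitely many transforms $F\circ g$, $g\in\cG$. Their elementary symmetric functions are $\cG$-invariant, and they are not all constant.
\end{proof}

\subsection{Ground forms}

A ground form is a relative invariant of $G$ of least positive degree. Its zeros form a smallest orbit on the Riemann sphere, so its degree is \cite{Kl}
\[
N_G=4,\ 6,\ 12\qquad\text{for }\TT,\ \OO,\ \YY\text{ respectively.}
\]
For a binary form $Q$ we write $X_Q$ for its Hamiltonian vector field with respect to $d\xi\wedge dP$ on the transversal.

\begin{Lemma}\label{lem:ground}
Let $V$ be integrable at $d$. Suppose that $g\in\cG$ satisfies $g(x)=x+X_Q(x)+O(|x|^j)$, where $Q$ is a form of degree $j$ and $3\leq j<N_G$. Then $Q=0$.
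\end{Lemma}

\begin{proof}
Let $F$ be the invariant of Lemma \ref{lem:germ}. Let $f$ be its leading term, that is, the quotient of the lowest homogeneous parts of its numerator and denominator. After subtracting a constant from $F$ we may assume that $f$ is not constant. Then $f$ is a $G$-invariant homogeneous rational function, of degree $\delta$ say.

The terms of degree $\delta+j-2$ in $F\circ g=F$ give $X_Qf=0$, that is, $dQ\wedge df=0$. Contraction with the Euler field yields $jQ\,df=\delta f\,dQ$. If $Q\neq0$, it follows that $\delta\neq0$ and that $f^j$ is a constant multiple of $Q^\delta$. The zeros of $Q$ on the Riemann sphere then form a $G$-invariant set. Hence $j\geq N_G$, a contradiction.
\end{proof}

\subsection{Periods and primitives}

\begin{Lemma}\label{lem:prim}
Let $V$ be integrable at $d$, and let $3\leq j<N_G$. Suppose that $\cK_i=0$ for $3\leq i<j$, and that
\[
\cK_j=a\,\xi^j+b\,z^{-j/2}\eta^j,
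\]
where $a,b\in\C$ and $b=0$ if $j$ is odd. Then there are $s_0,\dots,s_j\in\C[\sigma,z^{-1}]$ with $s_i(-\sigma)=(-1)^{i+1}s_i(\sigma)$ such that, for $0\leq i\leq j$,
\begin{equation}\label{eq:sys}
s_i'+\frac{2\nu(i-1)\sigma}{z}\,s_i+\frac{j-i+1}{z}\,s_{i-1}-\kappa(i+1)s_{i+1}=a\,\delta_{i0}+b\,z^{-j/2}\delta_{ij}.
\end{equation}
Here $s_{-1}=s_{j+1}=0$.
\end{Lemma}

\begin{proof}
Let $M(\sigma)$ be the fundamental matrix of \eqref{eq:lin} with $M(0)=I$. It is algebraic, and it is single-valued on a finite Galois cover $C$ of the punctured $\sigma$-plane. Since $\det M=z^{-\nu}$, the function $z^\nu$ is single-valued on $C$ as well.

In the coordinates $(\xi,P)$ the linear flow is symplectic. Substituting $(\xi,\eta)=M(\sigma)x$ therefore turns \eqref{eq:flow} into a Hamiltonian system for $x$, with Hamiltonian $z^\nu\cK_j(\sigma,Mx)+O(|x|^{j+1})$. Its holonomy along a loop in $C$ is $x+X_Q(x)+O(|x|^j)$, where
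\[
Q(x)=\oint z^\nu\cK_j(\sigma,M(\sigma)x)\,d\sigma .
\]
By Lemma \ref{lem:ground} all these periods vanish. So the integrand has a primitive which is holomorphic on $C$ and of moderate growth at the punctures.

Express this primitive in terms of $(\xi,\eta)$, as $z^\nu\sum_is_i\xi^{j-i}\eta^i$. Its derivative along \eqref{eq:lin} equals $z^\nu\cK_j$, and comparing coefficients gives \eqref{eq:sys}. This linear system has rational coefficients. Averaging over the deck group of $C$ thus gives a solution in $\C[\sigma,z^{-1}]$. Finally, $(-1)^{i+1}s_i(-\sigma)$ is again a solution, and the mean of the two has the required parity.
\end{proof}

\section{The eleven empty rows}\label{sec:empty}

We can now state the main result. Its negative part is proved in this section and its positive part in Section \ref{sec:exist}.

\begin{Theorem}\label{thm:main}
A sporadic row of the Morales--Ramis table contains the eigenvalue $\lambda$ of a planar homogeneous potential integrable at a Darboux point if and only if it is tetrahedral $(k=\pm3)$, or it is octahedral and $k=-3$.
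\end{Theorem}

\begin{Lemma}\label{lem:count}
Let $\lambda$ lie in a sporadic row. Assume that $j\in\{3,4,5\}$, or that $j=6$, $k=-3$ and the row is icosahedral. Let $b=0$ if $j$ is odd. If \eqref{eq:sys} has a solution in $\C[\sigma,z^{-1}]$ with the parity stated in Lemma \ref{lem:prim}, then $a=b=0$.
\end{Lemma}

\begin{proof}
We show that every such solution is zero. Suppose that $(s_i)\neq0$.

\emph{Step 1: growth at infinity.} The rational functions $\sigma^is_i$ are odd, so their maximal degree $D$ is odd. We claim that $D\leq1$. Suppose that $D\geq3$, and let $\tau_i$ be the coefficient of $\sigma^D$ in the expansion of $\sigma^is_i$ at infinity. Multiply \eqref{eq:sys} by $\sigma^{i+1}$. The right-hand side becomes $O(\sigma)$, so the terms of degree $D$ give
\[
\bigl(D+2\nu-(1+2\nu)i\bigr)\tau_i-(j-i+1)\tau_{i-1}-\kappa(i+1)\tau_{i+1}=0 .
\]
This says that the non-zero form $\sum_i\tau_iX^{j-i}Y^i$ is an eigenvector, with eigenvalue $-(D+2\nu)$, of the derivation
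\[
X\mapsto-Y,\qquad Y\mapsto-\kappa X-(1+2\nu)Y .
\]
On linear forms this derivation has the eigenvalues $n_\pm$ of \eqref{eq:npm}. On forms of degree $j$ its eigenvalues are therefore $(j-i)n_++in_-$. Hence
\begin{equation}\label{eq:res}
D=(j-2)\nu+\tfrac j2-l\Delta\qquad\text{for some integer } l\equiv j\pmod 2 .
\end{equation}
The denominators of $\nu$ and $\Delta$ lie in $\{3,4,5\}$. At most one of them is $4$, and in that case the other is $3$. We check that \eqref{eq:res} cannot be an odd integer.
\begin{itemize}
\item Let $j$ be odd. If both denominators are odd, then $j/2$ is the only term with an even denominator. Otherwise exactly one term has denominator $4$. In both cases $D\notin\Z$.
\item Let $j=4$. Then $D=2+2(\nu-\frac l2\Delta)$, so $D$ is odd only if $\nu-\frac l2\Delta\in\frac12+\Z$. This is impossible if both denominators are odd. If they are $3$ and $4$, then the denominator of $\nu-\frac l2\Delta$ is a multiple of that of $\nu$, so it is impossible as well.
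\item Let $j=6$. Then $D=\frac53-l\Delta$, and $\Delta$ has denominator $5$. So $D\notin\Z$.
\end{itemize}
This proves the claim. Thus $\deg s_i\leq1-i$ for all $i$.

\emph{Step 2: poles.} By parity, a non-zero $s_i$ has the same pole order $m_i\geq0$ at $\sigma=1$ and $\sigma=-1$. The polynomial $z^{m_i}s_i$ is odd when $i$ is even. Comparing degrees with Step 1 gives
\begin{equation}\label{eq:mi}
m_i\geq\lfloor i/2\rfloor .
\end{equation}
Suppose that $m=\max_i m_i\geq1$, and let $i$ be the smallest index with $m_i=m$. Write $s_i\sim cz^{-m}$ at $\sigma=1$, with $c\neq0$, and multiply the $i$-th equation \eqref{eq:sys} by $z$. The terms containing $s_{i-1}$ and $zs_{i+1}$ have poles of order less than $m$. So the left-hand side is
\[
2\bigl(m+\nu(i-1)\bigr)c\,z^{-m}+O(z^{1-m}),
\]
while the right-hand side is $az\,\delta_{i0}+bz^{1-j/2}\delta_{ij}$. There are two possibilities.
\begin{itemize}
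\item $m=-\nu(i-1)$. Since $|\nu|\leq\frac13$, this forces $i\geq4$ and $m\leq(i-1)/3$.
\item $i=j$ is even and $m=j/2-1$.
\end{itemize}
Both contradict \eqref{eq:mi}. Hence all $s_i$ are polynomials.

\emph{Step 3.} By Step 1, $s_i=0$ for $i\geq2$. The equation with $i=2$ now gives $s_1=0$, and the equation with $i=1$ gives $s_0=0$. So the solution is zero, and $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, negative part]
Let $V$ be integrable at $d$, with $\lambda$ in an octahedral or icosahedral row. Then $N_G\geq6$. We apply Lemmas \ref{lem:prim} and \ref{lem:count} for successive values of $j$.

By \eqref{eq:K34}, the case $j=3$ gives $w_3=0$, so that $\cK_3=0$. The case $j=4$ then gives $w_4=0$ and $c_2=0$. By \eqref{eq:c} this forces $k=-3$.

It remains to exclude the icosahedral rows with $k=-3$. Here $N_G=12$ and $\cK_3=\cK_4=0$. By \eqref{eq:K56}, the case $j=5$ gives $\cK_5=0$. The case $j=6$ then gives $c_3=0$, whereas $c_3=-1/81$.
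\end{proof}

\begin{Remark}
The obstruction comes from the kinetic energy, and no choice of the coefficients $w_j$ can remove it. It first appears in degree four if $k\neq-3$, and in degree six if $k=-3$. The three rows that escape are those in which this degree is at least $N_G$.
\end{Remark}

\section{The three remaining rows}\label{sec:exist}

\subsection{The tetrahedral row of degree $3$}

\begin{Example}\label{ex:KK}
The potential $V=\frac{16}{3}q_1^3+q_1q_2^2$ is one of the classical integrable cases of the H\'enon--Heiles system, see \cite{Hi}. It has the first integral
\[
p_2^4+4q_1q_2^2p_2^2-\tfrac43q_2^3p_1p_2-\tfrac43q_1^2q_2^4-\tfrac29q_2^6 .
\]
At the Darboux point $(\frac1{16},0)$ we find $\lambda=\frac18$, which is $\Delta=\frac13$.
\end{Example}

\subsection{The tetrahedral and octahedral rows of degree $-3$}

\begin{Theorem}\label{thm:exist}
For $u=\frac38$ and for $u=\frac5{32}$ there is a holomorphic germ $U(\theta)=1+\frac u2\theta^2+O(\theta^3)$ such that $V=r^{-3}U(\theta)$ has a first integral
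\[
F=L^6+(\text{terms of lower degree in the momenta}),
\]
polynomial in the momenta, with coefficients holomorphic on a cone around $\theta=0$.
\end{Theorem}

The integral $F$ is independent of $H$, because $L^6$ is independent of the kinetic energy. At the Darboux point on the line $\theta=0$ the eigenvalue is $\lambda=1-u/3$. For $u=\frac38$ this is $\lambda=\frac78$, with $\Delta=\frac13$. For $u=\frac5{32}$ it is $\lambda=\frac{91}{96}$, with $\Delta=\frac14$. So Example \ref{ex:KK} and Theorem \ref{thm:exist} complete the proof of Theorem \ref{thm:main}.

We first reduce the problem to ordinary differential equations. The ansatz extends the known one for cubic integrals with leading term $L^3$, see \cite{Th,Hi}. In this subsection primes denote derivatives with respect to $\theta$.

\begin{Lemma}\label{lem:ode}
Suppose that the functions $U,a,\chi$ of $\theta$ satisfy
\begin{align}
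a''+a&=3U',\label{eq:E1}\\
\chi''+4\chi&=6aU''+22a'U'-12aU,\label{eq:E2}\\
\chi\,(15U-U'')&=4\chi'U'-18aU'^2.\label{eq:E3}
\end{align}
Let $A'=\chi$, $B=A+\frac12\chi'-3aU'$ and $g=2AU-\frac13\chi U'$. Put $\mu=L/r$ and $\rho=r^{-3}$. Then
\[
F=L^6+2L^3(a\sigma+a'\mu)+A\sigma^2+\chi\sigma\mu+B\mu^2+g\rho
\]
is a first integral of $H=\frac12(\sigma^2+\mu^2)+\rho U$.
\end{Lemma}

\begin{proof}
With $\cD=r\,d/dt$ the equations of motion read
\[
\cD\theta=\mu,\qquad \cD\sigma=\mu^2+3\rho U,\qquad \cD\mu=-\sigma\mu-\rho U',\qquad \cD\rho=-3\sigma\rho .
\]
Since $L^3=\mu^3/\rho$, we have $\cD L^3=-3\mu^2U'$. By \eqref{eq:E1},
\[
\cD(a\sigma+a'\mu)=3\mu^2U'+\rho\,(3aU-a'U').
\]
It follows that
\[
\cD\bigl(L^6+2L^3(a\sigma+a'\mu)\bigr)=-6aU'\sigma\mu^2+(6aU-8a'U')\mu^3 .
\]
The derivative of the remaining terms of $F$ is
\[
(2A+\chi'-2B)\sigma\mu^2+(\chi+B')\mu^3+(6AU-\chi U'-3g)\rho\sigma+(3\chi U-2BU'+g')\rho\mu .
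\]
In the sum, the coefficients of $\sigma\mu^2$ and $\rho\sigma$ vanish by the definitions of $B$ and $g$. The coefficient of $\mu^3$ vanishes by \eqref{eq:E2}, and that of $\rho\mu$ by \eqref{eq:E3}.
\end{proof}

The solutions we need pass through a singular point of \eqref{eq:E1}--\eqref{eq:E3}. We use the theorem of Briot and Bouquet, see \cite{IKSY}. \emph{Let $f(\theta,y)$ be holomorphic near $(0,y_0)$, with $f(0,y_0)=0$, and suppose that no eigenvalue of $\partial_yf(0,y_0)$ is a positive integer. Then the system $\theta y'=f(\theta,y)$ has a holomorphic solution with $y(0)=y_0$.}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\ell\in\{1,3\}$ and substitute
\[
U'=\theta v,\qquad a=\theta^\ell\alpha,\quad a'=\theta^{\ell-1}\alpha_1,\qquad \chi=\theta^{\ell+2}\beta,\quad \chi'=\theta^{\ell+1}\beta_1 .
\]
Where $\beta\neq0$, equation \eqref{eq:E3} says that $U''=N$, with
\[
N=15U+\frac{18\alpha v^2-4\beta_1v}{\beta}.
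\]
So \eqref{eq:E1}--\eqref{eq:E3} are equivalent to the system
\begin{equation}\label{eq:BB}
\begin{aligned}
\theta U'&=\theta^2v, & \theta v'&=N-v,\\
\theta\alpha'&=\alpha_1-\ell\alpha, & \theta\alpha_1'&=3\theta^{3-\ell}v-\theta^2\alpha-(\ell-1)\alpha_1,\\
\theta\beta'&=\beta_1-(\ell+2)\beta, & \theta\beta_1'&=6\alpha N+22\alpha_1v-12\alpha U-4\theta^2\beta-(\ell+1)\beta_1 .
\end{aligned}
\end{equation}
Take $\theta=0$, $U=1$, $v=u$, $\alpha_1=\ell\alpha$ and $\beta_1=(\ell+2)\beta$. The right-hand sides vanish at this point provided that
\[
(\ell+1)(\ell+2)\beta=\alpha\bigl((6+22\ell)u-12\bigr),\qquad \beta\bigl(15-(4\ell+9)u\bigr)+18\alpha u^2=0,
\]
and, if $\ell=3$, also $2\alpha=u$. Both sets of values in Table \ref{tab:init} satisfy these conditions. We check in Appendix \ref{app} that the Jacobian matrix of \eqref{eq:BB} has no positive eigenvalue at either point. The theorem of Briot and Bouquet gives a holomorphic solution, and Lemma \ref{lem:ode} gives the integral.
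\end{proof}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
group & $\ell$ & $u$ & $\alpha$ & $\beta$ & $\lambda$\\
\hline\hline
$\TT$ & $1$ & $3/8$ & $1$ & $-1/4$ & $7/8$\\
$\OO$ & $3$ & $5/32$ & $5/64$ & $-3/1024$ & $91/96$\\
\hline
\end{tabular}
\caption{Initial values for the integrable potentials of degree $-3$.}
\label{tab:init}
\end{table}

\begin{Remark}
For the octahedral potential, Lemmas \ref{lem:prim} and \ref{lem:count} force $w_3=w_4=w_5=0$. This gives
\[
U=1+\tfrac5{64}\theta^2+\tfrac{25}{9216}\theta^4+O(\theta^6),
\]
in agreement with the expansion obtained directly from \eqref{eq:E1}--\eqref{eq:E3}.
\end{Remark}

\subsection{The degree of the integral}

\begin{Proposition}\label{prop:six}
Let $\lambda$ lie in an octahedral row. Let $F$ be a first integral independent of $H$, polynomial in the momenta, with coefficients holomorphic on a cone around $\C d$. Then $F$ has degree at least six in the momenta. In particular, the degree in Theorem \ref{thm:exist} is minimal for $u=\frac5{32}$.
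\end{Proposition}

\begin{proof}
Take $d$ on the first axis, and let $m$ be the degree of $F$. On the invariant plane $q_2=p_2=0$, the function $F$ is a polynomial in $H$ of degree at most $m/2$. Subtract this polynomial from $F$. The lowest part of the remainder in $(q_2,p_2)$ is a form $F_j$ of degree $j\geq1$. It is a first integral of the linearised equation for $q_2$, and we choose the energy of $\Gamma$ so that $F_j$ does not vanish identically along $\Gamma$.

To first order $q_2=r\xi$. The monodromy group along $\Gamma$ is a normal subgroup of $G$ with abelian quotient. So it contains the commutator subgroup of $G$, which is the binary tetrahedral group. The form $F_j$ defines an invariant of this group on the space of solutions, and therefore $j\geq6$ \cite{Kl}.

The coefficient of $p_2^j$ in $F_j$ at time $t$ is the value of this invariant on the solution with $q_2(t)=0$ and $p_2(t)=1$. As $t$ varies, these solutions span infinitely many different lines. So this coefficient is not identically zero, and $m\geq j\geq6$.
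\end{proof}

\section{Three degrees of freedom}\label{sec:three}

Nothing like Theorem \ref{thm:main} holds in higher dimension. Przybylska \cite{Pr} found a family of cubic potentials with three degrees of freedom whose integrals appear to have arbitrarily high degree. We claim no novelty for the idea of the next proposition, and include it for contrast.

\begin{Proposition}\label{prop:three}
Every eigenvalue in a sporadic row occurs at a Darboux point of a rational homogeneous potential with three degrees of freedom which is Liouville integrable by rational first integrals.
\end{Proposition}

\begin{proof}
Consider
\[
H=p_1p_2+\tfrac12p_3^2+q_1^{k-1}q_2+\tfrac12\lambda q_1^{k-2}q_3^2 .
\]
A complex linear change of coordinates brings it to the form \eqref{eq:H}. The point $(1,0,0)$ is a Darboux point, with eigenvalues $k-1$, $k-1$, $\lambda$. The function $E=\frac12p_2^2+\nu q_1^k$ is a first integral, and a direct computation shows that
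\[
\sigma=\frac{p_2}{\sqrt{2E}},\qquad \xi=\frac{q_3}{q_1},\qquad \eta=-\frac{2\nu\,(q_1p_3-q_3p_2)}{q_1\sqrt{2E}}
\]
satisfy the linear system \eqref{eq:lin} exactly.

Let $f$ be a non-constant invariant form of the finite group $G$. Then $F=f(M(\sigma)^{-1}(\xi,\eta))$ is a first integral. It is rational in $\sigma$ and invariant under $(\sigma,\eta)\mapsto(-\sigma,-\eta)$, so it is a rational function of $q_1,p_2,q_3,p_3$. Hence it commutes with $E$. The functions $H$, $E$, $F$ are independent, since only $H$ involves $p_1$, and $E$ does not involve $(q_3,p_3)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined which sporadic rows of the Morales--Ramis table are attained. In the plane, the groups $\TT$ and $\OO$ occur and the group $\YY$ does not. Eleven rows can be dropped when the criterion is applied to a system with two degrees of freedom. This includes all sporadic rows of degree $\pm4$ and $\pm5$, and it needs no hypothesis on the potential away from one Darboux point. In three degrees of freedom no sporadic eigenvalue can be dropped.

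We have not determined all the eigenvalues that occur within the three surviving rows. Nor does the method, as it stands, restrict the two rows that exist for every $k$. In all these cases the linear monodromy has a relative invariant of low degree, so the first obstruction can be absorbed and Lemma \ref{lem:ground} no longer applies to it. It would also be interesting to know whether the two potentials of Theorem \ref{thm:exist} are algebraic.

\appendix

\section{The eigenvalues of the singular system}\label{app}

Suppose that $s>0$ is an eigenvalue of the Jacobian matrix of \eqref{eq:BB} at one of the points of Table \ref{tab:init}. Write the eigenvector as $(\hat U,\hat v,\hat\alpha,\hat\alpha_1,\hat\beta,\hat\beta_1)$. Then
\[
\hat U=0,\qquad \hat\alpha_1=(s+\ell)\hat\alpha,\qquad \hat\beta_1=(s+\ell+2)\hat\beta,
\]
and the corresponding variation of $N$ is $(s+1)\hat v$. The remaining equations are
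\begin{align*}
(s+\ell)(s+\ell-1)\,\hat\alpha&=3\,\delta_{\ell3}\,\hat v,\\
(s+\ell+1)(s+\ell+2)\,\hat\beta&=\bigl(6u+22(s+\ell)u-12\bigr)\hat\alpha+\alpha\bigl(6(s+1)+22\ell\bigr)\hat v,\\
0&=\bigl(15-(4s+4\ell+9)u\bigr)\hat\beta+\bigl(36\alpha u-(s+4\ell+9)\beta\bigr)\hat v+18u^2\hat\alpha .
\end{align*}

\emph{Tetrahedral case.} The first equation gives $\hat\alpha=0$. The other two become
\[
(s+2)(s+3)\hat\beta=(6s+28)\hat v,\qquad (81-12s)\hat\beta+2(s+67)\hat v=0 .
\]
A non-zero solution requires the vanishing of
\[
(3s+14)(81-12s)+(s+2)(s+3)(s+67)=(s+8)(s+12)(s+16).
\]
This is impossible for $s>0$.

\emph{Octahedral case.} If $\hat\alpha=0$, then the whole vector vanishes. So we may take $\hat\alpha=3$ and $\hat v=(s+2)(s+3)$. The second equation gives
\[
(s+4)(s+5)\hat\beta=\tfrac3{32}\,(5s^3+85s^2+440s+336).
\]
The third equation then requires the vanishing of
\begin{multline*}
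(375-20s)(5s^3+85s^2+440s+336)+(s+4)(s+5)\bigl((s+2)(s+3)(s+171)+450\bigr)\\
=(s+1)(s+12)(s+18)(s+24)(s+30).
\end{multline*}
This is again impossible for $s>0$.

\end{document}
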